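\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\begin{document}
\title{Particle-like solutions asymptotic to non-extreme BTZ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known particle-like, asymptotically BTZ solutions of
Einstein-Maxwell-Chern-Simons theory in 2+1 dimensions are self-dual, which
ties their spin to their mass. We remove this restriction. For any
topological mass $\mu\neq0$, and for the mass and spin of any BTZ black hole,
we prove that the charged solution with these asymptotics is horizonless and
geodesically complete, with bounded curvature invariants, once its Coulomb
charge exceeds an explicit bound. Some bound is necessary, since weakly
charged non-extreme solutions have a naked curvature singularity. For
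$|\mu|l>2$, the new regular solutions approach the G\"odel universe in their
interior.
\end{abstract}

The black holes of Ba\~nados, Teitelboim and Zanelli \cite{BTZ} exist, for a
cosmological constant $\Lambda=-l^{-2}$, in the whole domain $Ml\geq|J|$ of
mass and spin. A Maxwell field spoils their asymptotic behaviour by
logarithms \cite{C96,MTZ}, unless it is screened by a Chern-Simons term
\cite{DJT}. In the screened theory Cl\'ement \cite{Cam,C96} found a charged
solution which he called particle-like: it is horizonless, geodesically
complete and asymptotic to a BTZ metric. Its electromagnetic field is
self-dual, and the BTZ metric is extreme. Self-dual solutions were studied
further by Fernando and Mansouri \cite{FM} and classified by Dereli and
Obukhov \cite{DO}, who noted that self-duality excludes the non-extreme
metrics. The G\"odel and warped solutions of the same theory \cite{BBCG,ACGL}
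are not self-dual, but they are not asymptotically BTZ.

The closest work on general $M$ and $J$ is that of Andrade, Ba\~nados,
Benguria and Gomberoff \cite{ABBG}. They gave the large-distance expansion of
a solution depending on $M$, $J$ and a Coulomb charge $Q$, and proved that it
has no regular horizon if $Q\neq0$. To our knowledge, it has not been
determined what replaces the horizon. Regular interpolating solutions have
been found numerically in other three-dimensional theories, namely
topologically massive gravity \cite{EGJ} and a gauged supergravity, where they
run from anti-de Sitter to G\"odel space \cite{OC}.

In this Letter we show that particle-like solutions exist for the mass and
spin of every BTZ black hole. We begin by constructing the three-parameter
family of charged solutions near infinity. We then derive a Riccati equation
which controls their continuation inwards, and use it to prove regularity
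above an explicit value of the charge and to find the geometry of the deep
interior. Lastly we prove that, away from extremality, a small charge produces
a naked singularity. No closed form of the solutions is needed.

We use the conventions of \cite{C96}, with signature $(+--)$ and action
\be
S=-\frac14\int d^3x\left\{\sqrt{|g|}\left[\frac{R+2\Lambda}{4\pi G}
+F_{\mu\nu}F^{\mu\nu}\right]-\mu\,\varepsilon^{\mu\nu\rho}F_{\mu\nu}A_\rho
\right\}.
\ee
We assume $G>0$ and set $l=1$. Since a reflection of the angle $\phi$ reverses
both $\mu$ and $J$, we take $\mu>0$. For stationary rotationally symmetric
fields
\be
ds^2=\lambda_{ij}(\rho)\,dy^idy^j-\frac{d\rho^2}{\sigma^2},\qquad
\sigma^2=-\det\lambda,\qquad A=\psi_i(\rho)\,dy^i,
\ee
with $y^i=(t,\phi)$, the field equations reduce to \cite{Cam,C96,ABBG}
\be\label{red}
\lambda_{ij}''=16\pi G\,\psi_i'\psi_j',\qquad
\sigma\psi'=\mu\star\psi,\qquad -\tfrac14\det\lambda'=1+P .
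\ee
Here $'=d/d\rho$, $\star$ is the Hodge dual of the two-metric $\lambda$, and
\be
P\equiv2\pi G\,F_{\mu\nu}F^{\mu\nu}.
\ee
Additive constants in $\psi_i$, which include the holonomy discussed in
\cite{ABBG}, do not affect the geometry and have been dropped. Self-duality
means $P=0$. By the Einstein equations the eigenvalues of the Ricci tensor are
$-2$, $-2$ and $-2-2P$ (with the sign for which $R=-6$ in vacuum). The
algebraic curvature invariants are therefore bounded if and only if $P$ is.

Let $x$ be the proper distance measured {\em inwards}, $d\rho=-\sigma\,dx$,
and let a dot denote $d/dx$. We write $\lambda=\theta^+\theta^-$ in a null
coframe, oriented so that $\star\theta^\pm=\pm\theta^\pm$. Following
Raeymaekers \cite{Ray}, we fix the boost freedom by radial parallel transport,
so that
\be\label{frame}
\dot\theta^+=H\theta^++\beta\theta^-,\qquad
\dot\theta^-=H\theta^--\alpha\theta^+,\qquad
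A=\frac{u\,\theta^++v\,\theta^-}{\mu\sqrt{16\pi G}} .
\ee
Then $\dot\sigma=2H\sigma$, $P=uv$ and
$\dot\lambda=2H\theta^+\theta^--\alpha(\theta^+)^2+\beta(\theta^-)^2$. The
first equation (\ref{red}) becomes
$\ddot\lambda-2H\dot\lambda=(v\theta^--u\theta^+)^2$, and the full system
reads
\begin{align}
\dot u&=-(\mu+H)u+\alpha v, & \dot v&=(\mu-H)v-\beta u,\label{uv}\\
\dot\alpha&=-2H\alpha-u^2, & \dot\beta&=-2H\beta+v^2,\label{ab}\\
\dot H&=2\alpha\beta-P, & H^2&=1+P-\alpha\beta.\label{H}
\end{align}
Thus $\sigma\alpha$ decreases and $\sigma\beta$ increases inwards, as they do
for any matter obeying the null energy condition \cite{Ray}. With
$K\equiv1+H$, we shall often use the consequences
\begin{gather}
\dot K=K(2-K)+\alpha\beta=2K(2-K)+P,\label{K}\\
\ddot\sigma=(4+2P)\sigma,\qquad
\frac{d}{dx}(\sigma P)=\sigma(\alpha v^2-\beta u^2).\label{sP}
\end{gather}
Each of the pairs $(\alpha,u^2)$ and $(\beta,v^2)$ obeys a linear system whose
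coefficients involve only $\mu$, $H$ and $P$. This gives a continuation
criterion: {\em a solution extends beyond a finite value of $x$ if $H$ and $P$
stay bounded up to that value}.

Spatial infinity is $x\to-\infty$. Near it we solve the constraint in
(\ref{H}) for $H<0$, so that the equation for $\dot H$ follows from the
others, and we put
\[
(\alpha,\beta,u,v)=\big(\e^{2x}\hat\alpha,\ \e^{2x}\hat\beta,\
\e^{(\mu+2)x}\hat u,\ \e^{(\mu+1)x}\hat v\big).
\]
For bounded hatted variables $K=O(\e^{3x})$, and
\begin{align*}
\dot{\hat\alpha}&=-2K\hat\alpha-\e^{(2\mu+2)x}\hat u^2, &
\dot{\hat\beta}&=-2K\hat\beta+\e^{2\mu x}\hat v^2,\\
\dot{\hat u}+(2\mu+1)\hat u&=-K\hat u+\e^{x}\hat\alpha\hat v, &
\dot{\hat v}&=-K\hat v-\e^{3x}\hat\beta\hat u .
\end{align*}
The right-hand sides and their Lipschitz constants decay exponentially as
$x\to-\infty$. Integration from $-\infty$ therefore defines a contraction on a
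half-line $x\leq x_0$. Hence there is a unique solution with
$(\hat\alpha,\hat\beta,\hat u,\hat v)\to(a,-b,0,q)$, and it depends
continuously on the constants $a$, $b$, $q$. It satisfies
\be\label{asy}
u=\Big(\frac{aq}{2\mu+2}+o(1)\Big)\e^{(\mu+3)x},\qquad K=O(\e^{4x}).
\ee
Integrating (\ref{frame}) with $\e^x\theta^\pm\to dt\pm d\phi$ gives
$\sigma=\e^{-2x}(1+O(\e^{4x}))$ and
\be
\lambda=\e^{-2x}(dt^2-d\phi^2)-\frac a2(dt+d\phi)^2-\frac b2(dt-d\phi)^2+o(1).
\ee
This is the asymptotic form of the BTZ metric, with
$r^2\simeq\e^{-2x}+M/2$, together with the potential
$A\simeq(Q/\mu)\,r^{-\mu}(dt-d\phi)$, where
\be
a=\frac{M-J}2,\qquad b=\frac{M+J}2,\qquad q=\sqrt{16\pi G}\,Q .
\ee
It is the solution expanded in \cite{ABBG}. Using $A\to-A$, we take $q>0$. By
(\ref{asy}) it is self-dual only if $a=0$. In that case $\alpha=u=0$, $H=-1$
and
\be\label{sd}
\lambda=\e^{-2x}(dt^2-d\phi^2)
-\frac12\Big(M-\frac{8\pi GQ^2}{\mu(\mu+1)}\,\e^{2\mu x}\Big)(dt-d\phi)^2,
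\ee
which is the particle-like solution of \cite{C96}.

Our results on the inward continuation of this family are the following. They
hold for every $\mu>0$ and $Q\neq0$.

\medskip\noindent
(i) {\em If $M\geq|J|$ and}
\be\label{main}
q^2\geq\kappa_+\,a^{\mu/2}\,b^{1+\mu/2},\qquad
\kappa_+=900\,\mu(\mu+1)^2\Big(\frac{17}2+\frac8\mu\Big)^{\mu+2},
\ee
{\em the solution is smooth, horizonless and geodesically complete, and its
curvature invariants are bounded.}

\medskip\noindent
(ii) {\em For the solutions {\rm (i)} with $a>0$, the curvature invariants
tend as $x\to+\infty$ to their anti-de Sitter values if $\mu\leq2$. If
$\mu>2$, the local geometry tends to that of the G\"odel solution.}

\medskip\noindent
(iii) {\em There is a constant $\kappa_->0$, depending only on $\mu$, such
that if $M>|J|$ and $q^2\leq\kappa_-\,a^{\mu/2}\,b^{1+\mu/2}$, the solution
ends at finite $x$ in a naked curvature singularity.}

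\medskip
The case $a=0$ of (i) is the result of \cite{C96}. The proofs of the other
cases start from the conserved $SL(2,R)$ angular momentum of \cite{Cam}. Its
components in our coframe are, up to normalization and signs,
\be
\Gamma=\sigma\Big(\alpha-\frac{u^2}{2\mu}\Big),\qquad
\Delta=\sigma\Big(\beta-\frac{v^2}{2\mu}\Big),\qquad
\Pi=\frac{\sigma P}{2\mu}.
\ee
They tend to $a$, $-b$ and $0$ at spatial infinity, and
(\ref{uv}), (\ref{ab}) give
\be\label{GDP}
\dot\Gamma=-2\alpha\Pi,\qquad\dot\Delta=2\beta\Pi,\qquad
\dot\Pi=\beta\Gamma-\alpha\Delta .
\ee
Hence $\Pi^2-\Gamma\Delta=ab$, or equivalently
\be\label{int}
\alpha v^2+\beta u^2=2\mu\Big(\alpha\beta+\frac{ab}{\sigma^2}\Big).
\ee

To prove (i), assume $a>0$ and $b\geq0$, and put $\gamma=\sqrt{ab}$. Let
$I=(-\infty,x_*)$ be the largest interval on which the solution exists and
$\Gamma>0$. On $I$ we have $\alpha>0$, and the function
$f\equiv u^2/\alpha$ satisfies
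\be\label{f}
f<2\mu,\qquad\dot f=2P-f(2\mu-f).
\ee
Both $u$ and $v$ are positive near infinity. Equation (\ref{int}) implies
$\beta\Gamma\leq\sigma\alpha v^2/2\mu$, so that, as long as they remain
positive, $\beta u/v\leq\alpha\Pi/\Gamma=-\dot\Gamma/2\Gamma$. Integrating
(\ref{uv}) we obtain
\be\label{low}
\sqrt\sigma\,\e^{-\mu x}v\geq q\sqrt{\Gamma/a},\qquad
\sqrt\sigma\,\e^{\mu x}u=\int_{-\infty}^x\alpha\sqrt\sigma\,\e^{\mu s}v\,ds .
\ee
So neither $u$ nor $v$ can vanish in $I$, and $P>0$ there.

By (\ref{GDP}) and the first integral, the ratio $w=(\Pi+\gamma)/\Gamma$ obeys
$\dot w=\beta+\alpha w^2$. The positive function
\be\label{m}
m\equiv\alpha w=\frac{P+2\mu\gamma/\sigma}{2\mu-f}
=-\frac{\dot\Gamma}{2\Gamma}+\frac{\gamma\alpha}{\Gamma}
\ee
therefore obeys $\dot m=\alpha\beta+m^2-(2H+f)m$. The term $\alpha\beta$,
which has no definite sign, is the same as in (\ref{K}). It cancels in the
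difference $D\equiv K-m$, leaving
\be\label{ric}
\dot D=D(2-D)+fm .
\ee
This Riccati equation, whose source $fm$ is positive, is our main tool.

Suppose that $D\geq-d$ on $I$, for some constant $d$. Then $K>-d$ and
$0<P<2\mu m\leq2\mu(K+d)$. By (\ref{K}),
\[
\dot K\leq2K(2-K)+2\mu(K+d),
\]
so $K$ is also bounded above. Thus $H$, $m$ and $P$ are bounded on $I$.
Moreover $\dot\Gamma\geq-2m\Gamma$, so $\Gamma$ cannot reach zero at finite
$x$. The continuation criterion then gives $x_*=+\infty$. In particular, if
$D$ is positive at one point of $I$, then by (\ref{ric}) it stays positive,
and
\be\label{glob}
I=\mathbb R,\qquad H,\ m,\ P\ \mbox{are bounded},\qquad
\liminf_{x\to+\infty}K\geq\liminf_{x\to+\infty}D\geq2 .
\ee

We now show that (\ref{main}) forces $D$ to become positive. We compare $D$
with the solution $-2z$ of the source-free Riccati equation, where
\be
z=\frac{\gamma\e^{2x}}{2-\gamma\e^{2x}},\qquad\dot z=2z(1+z),
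\ee
in the range $\gamma\e^{2x}<2$. The sum $\delta=D+2z$ obeys
$\dot\delta=(2-D+2z)\delta+fm$. By (\ref{asy}) and (\ref{m}) it is
$O(\e^{4x})$ at infinity, whereas the homogeneous solution behaves as
$\e^{2x}$. Hence
\be\label{delta}
D+2z=\int_{-\infty}^x\exp\Big[\int_s^x(2-D+2z)\Big]\,fm\,ds>0 .
\ee
If $b=0$, then $z=0$ and $D>0$, as required.

Let $b>0$, and assume that $D\leq0$ throughout $I$. Define $x_1$ by
$z(x_1)=\mu/[16(\mu+1)]$. This point belongs to $I$: otherwise (\ref{delta})
would bound $D$ from below on $I$, which we have seen implies $x_*=+\infty$.
For $x\leq x_1$, (\ref{delta}) gives $\int_{-\infty}^xfm\leq2z$. On the other
hand, (\ref{f}) and (\ref{m}) give $2m\geq f+\dot f/(2\mu-f)$. Multiplying by
$f/2$ and integrating, we find
\be\label{est}
\frac12\int_{-\infty}^xf^2\,ds+\frac{f^2}{8\mu}\leq2z .
\ee
The second term shows that $f<\mu$. Since $z\leq\e^{2(x-x_1)}/16$, the first
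shows that $\int_{-\infty}^xf^2\leq\e^{2(x-x_1)}/4$. An integration by parts
then yields $\int_{-\infty}^{x_1}f^2\e^{x_1-s}ds\leq1/2$, and the Schwarz
inequality yields $\int_{-\infty}^{x_1}f\leq1/\sqrt2$. As the logarithmic
derivative of $\sigma\alpha$ is $-f$, we have for $x\leq x_1$
\be
\sigma\alpha\geq a\eta,\qquad\Gamma\geq\frac{\sigma\alpha}2,\qquad
\mbox{where}\quad\eta\equiv\frac{(\sigma\alpha)(x_1)}a\geq\e^{-1/\sqrt2}.
\ee

We also need an upper bound on $\sigma$. The logarithmic derivative of
$\sigma\e^{2x}$ is $2K$, and $-2z\leq K\leq m$. The left inequality gives
$\sigma\e^{2x}\geq(1+z)^{-2}$, that is $\gamma/\sigma\leq\dot z$. The last
form of $m$ in (\ref{m}) then gives $2m\leq-\dot\Gamma/\Gamma+4\dot z$, so
that the right inequality implies
\be
\sigma\e^{2x}\leq\frac a\Gamma\,\e^{4z}\leq\frac{2\e^{1/4}}\eta,\qquad
\alpha\geq\frac{a\eta^2}2\,\e^{-1/4}\,\e^{2x}.
\ee
Inserting these bounds in (\ref{low}), and using
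$32\,\e^{2\sqrt2+1/2}<900$, we arrive at
\be
\mu>f(x_1)=\frac{(\sigma u^2)(x_1)}{a\eta}
\geq\frac{aq^2\eta^4\e^{-1/2}}{32(\mu+1)^2}\,\e^{(2\mu+4)x_1}
>\frac{aq^2\,\e^{(2\mu+4)x_1}}{900(\mu+1)^2}.
\ee
Because $\gamma\e^{2x_1}=2\mu/(17\mu+16)$, this contradicts (\ref{main}). So
(\ref{glob}) holds.

The geometrical statements in (i) now follow. The solution is smooth for all
real $x$, and its curvature invariants are bounded because $P$ is. Every
cylinder $x={\rm const}$ is timelike, so from any point a future-directed
timelike curve runs out to $x=-\infty$, and there is no horizon. By
(\ref{glob}), $\sigma$ passes through a minimum and grows exponentially as
$x\to+\infty$, so $\rho$ covers the whole real line. Consider a geodesic with
affine parameter $\tau$, squared velocity $\varepsilon$ and conserved momenta
$\pi_i$. It obeys
\be\label{geo}
\Big(\frac{d\rho}{d\tau}\Big)^2=-\lambda_{ij}\xi^i\xi^j-\varepsilon\sigma^2,
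\qquad\frac{dy^i}{d\tau}=\lambda^{ij}\pi_j,
\ee
where $\xi=(\pi_\phi,-\pi_t)$. By (\ref{red}), $\lambda_{ij}\xi^i\xi^j$ is a
convex function of $\rho$ (this convexity was used in \cite{ABBG} to exclude
horizons). It is therefore bounded below by a linear function. Also
$|\sigma'|=2|H|$ is bounded. Hence $|d\rho/d\tau|\leq{\rm const}\,(1+|\rho|)$,
and for finite $\tau$ the geodesic stays in a compact range of $\rho$, where
$dy^i/d\tau$ is bounded. All timelike, null and spacelike geodesics are thus
complete, which proves (i).

Convexity also fixes the causal character of the circles of constant $t$ and
$\rho$. The slope of $\lambda_{\phi\phi}$ tends to $-2$ at spatial infinity,
so it is everywhere at most $-2$, and $\lambda_{\phi\phi}$ has exactly one
zero. Inside that radius the circles are timelike, as they are for the
self-dual solution (\ref{sd}).

We turn to (ii). The quantities $\alpha v^2$ and $\beta u^2$ have a bounded
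sum (\ref{int}) and a bounded product $\alpha\beta P^2$, so both are bounded.
The derivatives of $H$, $P$, $f$, $\alpha v^2$ and $\beta u^2$ are polynomials
in these same functions, and so are bounded to all orders. For $W=H-f/2$,
equations (\ref{K}), (\ref{int}) and (\ref{f}) give
\be\label{W}
\dot W=2-2H^2+\frac{f(2\mu-f)}2
=\frac{\dot f^2}{2f(2\mu-f)}-\frac{4\mu\gamma^2}{\sigma^2(2\mu-f)}.
\ee
The subtracted term is at most $2\gamma m/\sigma$, which is integrable. The
bounded function $W$ therefore has a limit as $x\to+\infty$, and
$\dot W\to0$ since $\ddot W$ is bounded. The limit set of $(H,f)$ is
connected, and lies both on a line $W={\rm const}$ and on the ellipse
$4H^2=4+f(2\mu-f)$. It is thus a single point, with $H_\infty\geq1$ by
(\ref{glob}). It follows in turn that $\dot H\to0$,
$P\to P_\infty=2H_\infty^2-2$, $\alpha\beta\to P_\infty/2$ and $\dot P\to0$.
From (\ref{int}) and (\ref{sP}),
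\be\label{lim}
\alpha v^2+\beta u^2\to\mu P_\infty,\qquad
\alpha v^2-\beta u^2\to2H_\infty P_\infty .
\ee
The difference of the squares of the left-hand sides is $4\alpha\beta P^2$,
whence
\be
P_\infty^2\,(\mu^2-4-4P_\infty)=0 .
\ee

If $\mu\leq2$, this forces $P_\infty=0$, because $P_\infty\geq0$. If $\mu>2$,
the value $P_\infty=0$ is impossible. It would give $K\to2$, hence $m\to0$ by
(\ref{glob}), and so $\Gamma\geq\e^{-o(x)}$. Then (\ref{low}) would make
\[
\alpha v^2\geq\frac{q^2\Gamma^2\e^{2\mu x}}{a\sigma^2}
\geq\e^{(2\mu-4-o(1))x}
\]
unbounded. So $P_\infty=\mu^2/4-1$ and $H_\infty^2=(\mu^2+4)/8$. These limits
and (\ref{lim}) fix the data of (\ref{uv})--(\ref{H}) up to a boost. They are
the data of the solution
\be
ds^2=\Big(dT+\frac{\mu\,\e^{2H_\infty x}}{2H_\infty}\,dy\Big)^2
-\e^{4H_\infty x}dy^2-dx^2,
\ee
with $A$ proportional to the one-form in brackets, which is the G\"odel
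solution of \cite{BBCG}. This proves (ii).

It remains to prove (iii). Constant boosts of the coframe and translations of
$x$ act on the parameters as
\be\label{scal}
(a,b,q)\to(\nu^2s^2a,\ \nu^{-2}s^2b,\ \nu^{-1}s^{\mu+1}q),
\ee
and preserve the ratio $q^2/(a^{\mu/2}b^{1+\mu/2})$. So we may set $a=b=1$ and
take $q$ small. Put $h=-H$, $p=\sigma^2P$ and $N=1-\sigma^2(h^2-1)$. Then $N$
vanishes at spatial infinity, and (\ref{H}) and (\ref{int}) give
\be\label{N}
\dot N=2hp,\qquad p+N=1+\sigma^2\alpha\beta
=\frac{\sigma^2}{2\mu}(\alpha v^2+\beta u^2).
\ee
By (\ref{int}), $\beta=0$ implies $\alpha v^2>0$, and $\alpha=0$ implies
$\beta u^2>0$. Since $\sigma\alpha$ and $\sigma\beta$ are monotonic, the signs
of $(\alpha,\beta)$ run through at most three successive stages: $(+,-)$,
$(+,+)$ and $(-,+)$. We shall show that $h\geq1$ in all of them, so that
$\sigma$ never starts to grow. While $u,v>0$, the ratios $Y=\alpha v/u$ and
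$Z=\beta u/v$ obey
\be\label{YZ}
\dot Y=Y(2h+2\mu-Y-Z)-P,\qquad\dot Z=Z(2h-2\mu+Y+Z)+P .
\ee

In the first stage $u$ and $v$ stay positive by (\ref{uv}), and $h>1$ by the
constraint. Hence $N>0$ and $p+N\leq1$. Define $\omega=(Y+Z)/2$ and
$k=h+(Z-Y)/2$. Equation (\ref{N}) gives $\omega=\mu(p+N)/p$, so that
$\mu<\omega\leq\mu/p$. From (\ref{H}) and (\ref{YZ}) we then find
\begin{gather}
\frac d{dx}(\sigma k)=2\sigma[\omega(\omega-\mu)-1]\geq-2\sigma\geq\dot\sigma,
\label{sk}\\
p=\sigma^2[\omega^2-1+k(2h-k)]
\leq\frac{\mu^2\sigma^2}{p^2}+2(\sigma h)(\sigma k).\label{pk}
\end{gather}
For $q=0$ the solution is the BTZ exterior, in which $\beta<0$, $N=0$, and
$\sigma$ takes all positive values. By continuity, given any $\sigma_0\leq1$
and $q$ small enough, the solution reaches $\sigma=\sigma_0$ during the first
stage with $N<1/2$.

We claim that for small $q$, if the first stage ends at a point $x_b$ where
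$\beta=0$, then
\be\label{claim}
f>2h+2\mu\qquad\mbox{at }x_b .
\ee
Suppose not, and let $c$ denote various constants depending only on $\mu$. At
$x_b$ we have $P=h^2-1$ and $\alpha v^2=2\mu/\sigma^2$, so that
$f=P^2/\alpha v^2=\sigma^2(h^2-1)^2/2\mu$. The failure of (\ref{claim}) then
implies $k<h\leq c\,\sigma^{-2/3}$ at $x_b$. By (\ref{sk}), $\sigma(k-1)$ is
non-decreasing, so $\sigma k\leq c\,\sigma^{1/3}$ at all earlier points with
$\sigma\leq1$. At these points $\sigma h\leq\sqrt2$, and (\ref{pk}) gives
$p\leq c\,\sigma^{1/3}$. Now $dN=-p\,d\sigma/\sigma$, and $p+N=1$ at $x_b$.
Therefore
\[
1\leq\tfrac12+c\,\sigma_0^{1/3},
\]
which is false for a small enough $\sigma_0$. This proves the claim, and the
corresponding bound on $q^2$ defines $\kappa_-$.

In the second stage, the function $X=f-Z-2h-2\mu$ starts positive by
(\ref{claim}). As long as $X\geq0$, the bound $Z<f$ keeps $v$ positive, hence
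also $u$, and $h^2-1=Y(f-Z)$ keeps $h>1$. From (\ref{f}), (\ref{YZ}) and
$\dot h=h^2-1-YZ$,
\be
\dot X=(f-Z)(f+Z-2\mu)-2hZ-h^2+1+2YZ .
\ee
At $X=0$ the first product equals $4(h+\mu)(h+Z)$, so $\dot X>0$. Hence $X>0$
and $h>1$ throughout this stage. Its length is finite, because $f>2\mu+2$ and
$\dot f\geq f(f-2\mu)$. In the first and third stages $\dot h>h^2-1$, so $h$
stays above 1 and these stages too have finite length. The solution therefore
ends at a finite value $x_s$, and no horizon is met before it.

Suppose that $P$ were bounded as $x\to x_s$. By (\ref{sP}), $\sigma$ and
$\dot\sigma$ would have finite limits, and by the continuation criterion the
limit of $\sigma$ would be zero. Thus
\be\label{end}
\sigma P\to0,\qquad\int^{x_s}\frac{dx}\sigma=\infty .
\ee
This cannot happen in the first stage, where $\sigma P$ is positive and
increasing. It cannot happen in the second, where $h^2\leq1+P$ would be
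bounded. In the third stage $\sigma P$ decreases, so (\ref{end}) requires
$P\geq0$. Then $N$ remains at least equal to its value $N_0>0$ at the start of
that stage, and (\ref{sP}) and (\ref{N}) give
\[
\frac d{dx}(\sigma P)\leq-\sigma\beta u^2\leq-\frac{2\mu N_0}\sigma ,
\]
which contradicts (\ref{end}). The scalar curvature $R=-6-2P$ is thus
unbounded at finite proper distance, and (iii) is proved.

The same identities apply outside the black hole domain. For $J<-|M|$, that is
$a>0>b$, the relation $\Gamma\Delta=\Pi^2+|ab|$ keeps $\Gamma$ and $\Delta$
positive. The Schwarz inequality gives
$\sigma^2\alpha\beta\geq(\sqrt{\Gamma\Delta}+|\Pi|)^2\geq4\Pi^2$, and so
$H^2\leq1+P-P^2/\mu^2$. Hence $H$ and $P$ are bounded and the solution exists
for all $x$. Since $\alpha\beta>0$, (\ref{K}) and (\ref{asy}) give $K>0$ and
$\liminf K\geq2$. The argument based on (\ref{geo}) then shows that these
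solutions are particle-like for every charge.

For $a<0$ and $b\leq0$, which includes the mass and spin of anti-de Sitter
space, the same two equations give $K<0$. Near infinity we then have
$\alpha<0<\beta$, $h>1$ and $P<0$. As in the third stage above, the solution
ends at finite $x$, and (\ref{end}) fails because $\sigma P$ is negative and
decreasing. These solutions are singular for every non-zero charge. The four
inequalities, taken at one point, persist for small $b>0$. By (\ref{scal}),
the solutions with $J>|M|$ are therefore singular when the charge is large.

We have shown that neither self-duality nor extremality is needed for
gravitating Chern-Simons electrodynamics to have particle-like solutions.
Those of \cite{C96} lie on the surface $M=J$ of the parameter space
$(M,J,Q)$. The solutions found here fill a three-dimensional region, which
projects onto the whole BTZ black hole domain. Like the self-dual solutions,
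they contain closed timelike curves in their interior. At fixed $M>|J|$, the
horizon is replaced by a naked singularity when the charge is small, and by a
smooth throat leading to a second infinite region when it is large. Our
constant $\kappa_+$ is not optimized, and we have not determined whether a
single critical charge separates the two regimes.

\begin{thebibliography}{99}
\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, Phys. Rev. Lett.
{\bf 69} (1992) 1849.
\bibitem{C96} G.~Cl\'ement, {\em Spinning charged BTZ black holes and
self-dual particle-like solutions}, Phys. Lett. B {\bf 367} (1996) 70,
gr-qc/9510025.
\bibitem{MTZ} C.~Mart\'{\i}nez, C.~Teitelboim and J.~Zanelli, Phys. Rev. D
{\bf 61} (2000) 104013.
\bibitem{DJT} S.~Deser, R.~Jackiw and S.~Templeton, Ann. Phys. {\bf 140}
(1982) 372.
\bibitem{Cam} G.~Cl\'ement, {\em Classical solutions of gravitating
Chern-Simons electrodynamics}, gr-qc/9406052.
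\bibitem{FM} S.~Fernando and F.~Mansouri, {\em Rotating charged solutions to
Einstein-Maxwell-Chern-Simons theory in 2+1 dimensions}, gr-qc/9705016.
\bibitem{DO} T.~Dereli and Yu.~N.~Obukhov, Phys. Rev. D {\bf 62} (2000)
024013, gr-qc/0001017.
\bibitem{BBCG} M.~Ba\~nados, G.~Barnich, G.~Comp\`ere and A.~Gomberoff,
{\em Three dimensional origin of G\"odel spacetimes and black holes},
hep-th/0512105.
\bibitem{ACGL} K.~Ait Moussa, G.~Cl\'ement, H.~Guennoune and C.~Leygnac,
{\em Three-dimensional Chern-Simons black holes}, arXiv:0807.4241.
\bibitem{ABBG} T.~Andrade, M.~Ba\~nados, R.~Benguria and A.~Gomberoff,
{\em The 2+1 charged black hole in topologically massive electrodynamics},
hep-th/0503095.
\bibitem{EGJ} S.~Ertl, D.~Grumiller and N.~Johansson, {\em All stationary
axi-symmetric local solutions of topologically massive gravity},
arXiv:1006.3309.
\bibitem{OC} E.~\'O~Colg\'ain, {\em Warped AdS$_3$, dS$_3$ and flows from
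${\cal N}=(0,2)$ SCFTs}, arXiv:1501.04355.
\bibitem{Ray} J.~Raeymaekers, {\em Chronology protection in stationary
three-dimensional spacetimes}, arXiv:1106.5098.
\end{thebibliography}
\end{document}
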